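\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Xb}{\overline{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Compactness of Poincar\'e-Einstein manifolds]{Sharp equivalence of compactness for the compactifications of Poincar\'e-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{g_+^{(i)}\}$ be Poincar\'e-Einstein metrics on $X^{n+1}$ and let $\rho$ be a fixed defining function. We prove that if any family of compactifications of these metrics is compact in $C^{k,\alpha}(\Xb)$, with $k\ge0$ and $0<\alpha<1$, then so is $\{\rho^2g_+^{(i)}\}$. No curvature condition is needed and no regularity is lost. In the other direction we determine exactly the H\"older topologies in which compactness passes to the adapted and Fefferman-Graham compactifications $\bar g_s$, for every $s>\frac n2$. This improves a theorem of Wang and Zhou and corrects one of its cases.
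\end{abstract}

\maketitle

\section{Introduction}

Let $\Xb$ be a compact connected smooth manifold of dimension $n+1\ge4$, with interior $X$ and boundary $M$. Fix a smooth boundary defining function $\rho$. A metric $g_+$ on $X$ is \emph{Poincar\'e-Einstein} if $\Ric_{g_+}=-ng_+$ and $\bar g=\rho^2g_+$ extends to a $C^2$ metric on $\Xb$. A \emph{compactification} of $g_+$ is a continuous metric on $\Xb$ which is conformal to $g_+$ in $X$. We denote by $\lambda_1(g_+)$ the bottom of the spectrum of $-\Delta_+$.

We write $C^r=C^{k,\alpha}$ for $r=k+\alpha$, where $k\ge0$ and $0<\alpha<1$. Thus \emph{the exponents $r$ and $t$ below are always positive non-integers}. A set of $C^r$ metrics is \emph{compact in $C^r$} if every sequence in it has a subsequence converging in $C^r$ to a Riemannian metric.

Each of the compactness theorems in \cite{CG1,CGQ,CGJQ,CG2} is proved for one compactification, chosen for its curvature properties. One would like to know whether the conclusion depends on this choice. The compactifications in question belong to the following family. Let $\hat g$ be a $C^2$ metric on $M$ conformal to $\bar g|_{TM}$, and let
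$$s>\tfrac n2,\qquad \sigma=2s-n .$$
The \emph{adapted compactification} is $\bar g_s=\rho_s^2g_+$, where $w=\log\rho_s$ satisfies
\begin{equation}\label{eq.w}
\Delta_+w+(n-s)|dw|^2_{g_+}+s=0,
\end{equation}
$\rho_s/\rho$ is positive and H\"older continuous on $\Xb$, and $\bar g_s|_{TM}=\hat g$. For $s\ne n$, equation \eqref{eq.w} says that $(\Delta_++s(n-s))\rho_s^{n-s}=0$, and $\bar g_s$ is the metric of Case and Chang \cite{CC}. For $s=n$ it is the metric of Fefferman and Graham \cite{FG}. It exists if and only if $\lambda_1(g_+)>s(n-s)$, and it is then unique (Section \ref{sec.4}).

The comparison of $\bar g$ with $\bar g_s$ is due to Wang and Zhou \cite{WZ}, whose result is used in \cite{CG2}. They assume that $k\geq3$, that $\hat g^{(i)}=\bar g^{(i)}|_{TM}$, and that the conformal infinities have nonnegative Yamabe constant. Their theorem has two parts.
\begin{itemize}
\item Compactness of $\{\bar g^{(i)}\}$ in $C^r$ gives compactness of $\{\bar g^{(i)}_s\}$ in $C^t$ for $t<\min\{r,\sigma\}$. It is stated to give this for all $t<r$ when $\sigma$ is an odd integer.
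\item Compactness of $\{\bar g_s^{(i)}\}$ in $C^r$ gives compactness of $\{\bar g^{(i)}\}$ in $C^t$ for $t<r$, provided that $\sigma>2$ or $\sigma=1$ and that every $\hat g^{(i)}$ has positive scalar curvature.
\end{itemize}

Put
$$\mathcal N_n=\{1,3,5,\dots\}\ \text{ if $n$ is even},\qquad \mathcal N_n=\{1,3,\dots,n\}\ \text{ if $n$ is odd}.$$
Our main result is the following.

\begin{theorem}\label{thm.main}
Let $\{g_+^{(i)}\}$ be a set of Poincar\'e-Einstein metrics on $X$ with boundary representatives $\hat g^{(i)}$. Let $r>0$ and $s>\frac n2$.
\begin{itemize}
\item[(a)] Suppose that $\{\bar g^{(i)}\}$ is compact in $C^r(\Xb)$, that $\{\hat g^{(i)}\}$ is compact in $C^r(M)$, and that
\begin{equation}\label{eq.gap}
\inf_i\lambda_1(g_+^{(i)})>s(n-s).
\end{equation}
Let $t\le r$. Then $\{\bar g_s^{(i)}\}$ is compact in $C^t(\Xb)$ in each of the following cases:
\begin{itemize}
\item[(a.1)] $t<\sigma$;
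\item[(a.2)] $\sigma\in\mathcal N_n$;
\item[(a.3)] $t=\sigma<r$;
\item[(a.4)] $t\neq\sigma$, and each $\bar g_s^{(i)}$ belongs to $C^t(\Xb)$.
\end{itemize}
\item[(b)] Let $\tilde g^{(i)}$ be any compactification of $g_+^{(i)}$. If $\{\tilde g^{(i)}\}$ is compact in $C^r(\Xb)$, then $\{\bar g^{(i)}\}$ is compact in $C^r(\Xb)$. If moreover $\tilde g^{(i)}=\bar g_s^{(i)}$, then \eqref{eq.gap} holds.
\end{itemize}
\end{theorem}

When $\{\bar g^{(i)}\}$ is compact, \eqref{eq.gap} is automatic for $s\ge n$ (Lemma \ref{lem.spec}). By Lee's theorem \cite{Le1}, it holds for all $s$ if the metrics are $C^{3,\alpha}$ conformally compact and the Yamabe constants at infinity are nonnegative. The next theorem shows that (a.1)--(a.3) are the only pairs $t\le r$ for which compactness always passes to $\bar g_s$.

\begin{theorem}\label{thm.sharp}
For each $n\ge3$ there is a smoothly conformally compact Poincar\'e-Einstein manifold with $\lambda_1=n^2/4$ which has the following properties.
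\begin{itemize}
\item[(1)] If $\sigma\notin\mathcal N_n$, there is a smooth representative $\hat g$ of positive scalar curvature such that $\bar g_s\notin C^t(\Xb)$ for every $t>\sigma$.
\item[(2)] If $\sigma\notin\N$, there is a sequence of smooth representatives $\hat g^{(i)}$ converging in $C^\sigma(M)$ such that $\{\bar g_s^{(i)}\}$ is not compact in $C^\sigma(\Xb)$.
\end{itemize}
\end{theorem}

In (1) we may choose $\rho$ so that $\hat g=\bar g|_{TM}$. Hence part (a.2) of \cite[Theorem 1.1]{WZ}, as stated in the arXiv version, fails when $n$ is odd and $\sigma\ge n+2$. Its proof uses the $Q$-curvature of order $\sigma+1$. In even dimension $n+1$, natural conformally covariant powers of the Laplacian exist only up to order $n+1$ \cite{GH}. The case $n=3$, $\sigma\in\{1,3\}$ used in \cite{CG2} is not affected.

Both parts of Theorem \ref{thm.main} are proved by blow-up, following Simon's approach to Schauder estimates \cite{Si}. For (b) we use the trace-free Einstein equation in place of \eqref{eq.w}. It is an overdetermined system for the conformal factor \cite{BEG}, and its model has only polynomial solutions, so no positivity is needed. For $r<1$ the curvature of the limit is not defined, and we linearize in harmonic coordinates \cite{DK,An}. For (a) we obtain an a priori estimate on both sides of the indicial root $\sigma$. We combine it with the formal solution and the extension operator of \cite{WZ}. Schauder theory for related degenerate equations in non-divergence form is developed by Han and Xie \cite{HX1,HX2}. The link between odd Taylor coefficients of the metric and odd values of $\sigma$ is known from \cite{GZ,Gu}.

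Theorem \ref{thm.main} has the following immediate consequence.

\begin{corollary}
Suppose $r<\sigma$ or $\sigma\in\mathcal N_n$. Then $\{\bar g_s^{(i)}\}$ is defined and compact in $C^r$ if and only if $\{\bar g^{(i)}\}$ and $\{\hat g^{(i)}\}$ are compact in $C^r$ and \eqref{eq.gap} holds. In that case $\{\bar g^{(i)}_{s'}\}$ is compact in $C^r$ for every $s'\ge\min\{s,n\}$ with $r<2s'-n$ or $2s'-n\in\mathcal N_n$.
\end{corollary}

Section \ref{sec.2} fixes notation and Section \ref{sec.3} sets up the blow-up argument. Section \ref{sec.4} treats the regularity of $\bar g_s$, and Section \ref{sec.5} treats general compactifications. Theorems \ref{thm.main} and \ref{thm.sharp} are proved in Sections \ref{sec.6} and \ref{sec.7}. The Appendix contains the Liouville theorem used along the way.

\section{Conformal Compactifications and Function Spaces}\label{sec.2}

\subsection{Conformal Transformation}
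Let $g$ be a metric with Schouten tensor $A$, and let $f>0$. The metric $f^{-2}g$ has Ricci tensor $-nf^{-2}g$ if and only if
\begin{equation}\label{eq.AE}
\nabla^2f+fA+\omega g=0,\qquad \omega=\frac{1-|df|^2}{2f}.
\end{equation}
For any metric $g_+=\rho^{-2}\bar g$ we have
\begin{gather}
\rho^2(\Ric_{g_+}+ng_+)=\rho^2\Ric_{\bar g}+(n-1)\rho\bar\nabla^2\rho+\big(\rho\bar\Delta\rho+n(1-|d\rho|^2_{\bar g})\big)\bar g,\label{eq.Ric}\\
\Delta_+=\rho^2\bar\Delta-(n-1)\rho\langle d\rho,d\,\cdot\,\rangle_{\bar g}.\label{eq.Lap}
\end{gather}
We call $\bar g$ \emph{asymptotically hyperbolic} (AH) if $|d\rho|_{\bar g}=1$ on $M$. By \eqref{eq.Ric}, this holds when $g_+$ is Poincar\'e-Einstein. The trace-free part of a tensor is denoted by $\tf$.

\subsection{Function Spaces}
Fix a collar of $M$ and a finite atlas of $\Xb$ whose boundary charts are product charts $z=(z^0,y)$ with $z^0=\rho$. For $r=k+\alpha$, let $[v]_r$ be the $\alpha$-H\"older seminorm of $\partial^kv$. The weighted space $\Lambda^t_\delta$ has the norm
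$$\sup_{p\in X}\ \rho(p)^{-\delta}\,\|v(p+\rho(p)\,\cdot\,)\|_{C^t(\mathbb B)},$$
where $\mathbb B$ is a fixed small ball. By \cite[Lemmas 3.1 and 3.7]{Le2} there are continuous inclusions
\begin{equation}\label{eq.incl}
\{v\in C^r(\Xb):\ \partial_\rho^jv|_M=0\text{ for }j\le k\}\subset\Lambda^r_r\subset C^r(\Xb).
\end{equation}

For $0\le j\le k$ we use the extension $E_jf=\rho^j\int\varphi(\xi)f(y-\rho\xi)\,d\xi$ of a function $f$ on $M$, localized by a cutoff and a partition of unity. Here $\varphi\in C_c^\infty(\R^n)$ has integral one and vanishing moments of orders $1,\dots,k$. If $f$ is smooth, so is $E_jf$, and
\begin{equation}\label{eq.ext}
E_jf=\rho^jf+O(\rho^{k+1}),\qquad \|E_jf\|_{C^r}+\|\rho\,dE_jf\|_{C^r}\le C\|f\|_{C^{r-j}(M)}.
\end{equation}
Indeed, every derivative of order at most $k$ of $E_jf$ or of $\rho\,dE_jf$ is a sum of mollifications of derivatives of $f$ of order at most $k-j$, with smooth coefficients. Compare \cite[Appendix]{WZ}.

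\section{Blow-up Analysis}\label{sec.3}

\subsection{Blow-up Limits}
We pass to subsequences without further mention. Let $p_m\to p\in\Xb$ and $\ell_m\to0^+$. In a chart around $p$ put
$$\Phi_m(z)=p_m+\ell_mz,\qquad\theta_m=\frac{\ell_m}{\rho(p_m)+\ell_m},\qquad\Omega_m=\frac{\rho\circ\Phi_m}{\rho(p_m)+\ell_m}.$$
Then $\theta_m\to\theta\in[0,1]$ and $\Omega_m\to\Omega=1-\theta+\theta z^0$ smoothly. The rescaled domains converge to $D=\{\Omega\ge0\}$. If $\theta=0$ then $D=\R^{n+1}$. If $\theta>0$ then $p\in M$ and $D$ is a half-space.

Let $U_m$ be a bounded sequence of vector-valued functions in $C^r$. Write
$$U_m\circ\Phi_m=T_m\circ\Phi_m+\ell_m^rV_m,$$
where $T_m$ is the Taylor polynomial of $U_m$ of degree $k$ at $p_m$. Then $V_m$ converges in $C^k$ on bounded sets to a function $V$ on $D$, which we call a \emph{blow-up limit} of $U_m$. It satisfies $[V]_r<\infty$ and has zero $k$-jet at the origin. Hence \emph{a blow-up limit which is a polynomial is zero}. Every blow-up limit of a sequence tending to zero in $C^r$ is also zero.

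\begin{lemma}\label{lem.nonzero}
If $U_m$ is bounded in $C^r$ and tends to zero uniformly but not in $C^r$, then it has a nonzero blow-up limit.
\end{lemma}
\begin{proof}
There are points with $|\partial^kU_m(p_m)-\partial^kU_m(q_m)|\ge c|p_m-q_m|^\alpha$. By interpolation $U_m\to0$ in $C^k$, so $\ell_m=|p_m-q_m|\to0$. Then $\partial^kV\neq0$ at $\lim(q_m-p_m)/\ell_m$.
\end{proof}

\subsection{The Limit Equation}
We consider equations which in each chart have the form
\begin{equation}\label{eq.gen}
\mathcal E(U):=\rho^2\big\{\partial_a(\mathsf A^{ab}\partial_bU)+\mathsf Q^{ab}(\partial_aU,\partial_bU)\big\}+\rho\,\mathsf B^a\partial_aU+\mathsf C=0 .
\end{equation}
The coefficients are smooth functions of $(z,U)$, and the equation holds in the sense of distributions in $X$. When $k=0$ we allow only the special form
\begin{equation}\label{eq.gen0}
\rho^2\partial_a(\mathsf a^{ab}\partial_b\chi)+\rho\,\mathsf b^a\partial_a\chi+\rho\,\partial_a\mathsf e^a+\mathsf C=0 .
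\end{equation}
Here $\chi\in H^1_{\rm loc}(X)$ is one component of $U$, the coefficients are again smooth in $(z,U)$, the matrix $\mathsf a^{ab}$ is positive definite, and $\mathsf C(z,U(z))=0$ on $M$.

\begin{lemma}\label{lem.limit}
Let $U_m$ be solutions which are bounded in $C^r$, with values in a compact subset of the domain of the coefficients. Let $V$ be a blow-up limit and $U_0=\lim U_m(p_m)$. Then
$$\mathcal LV:=\Omega^2\mathsf A^{ab}\partial_a\partial_bV+\theta\Omega\,\mathsf B^a\partial_aV+\theta^2(\partial_U\mathsf C)V,$$
with coefficients evaluated at $(p,U_0)$, is a polynomial in the interior of $D$.
\end{lemma}
\begin{proof}
Let $k\ge1$. We have $V_m\to V$ and $T_m\circ\Phi_m\to U_0$ locally in $C^1$. Therefore
$$\theta_m^2\ell_m^{-r}\big(\mathcal E(U_m)-\mathcal E(T_m)\big)\circ\Phi_m\longrightarrow\mathcal LV$$
as distributions. The functions $\mathcal E(T_m)$ are bounded in $C^\infty$ near $p$. So the derivatives of order $k+1$ of the left side are $O(\ell_m^{k+1-r})$, and those of $\mathcal LV$ vanish.

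Let $k=0$, and let $v_m$ be the $\chi$-component of $V_m$. Then
$$\Omega_m^2\partial_a(\mathsf a^{ab}\partial_bv_m)+\theta_m\Omega_m(\mathsf b^a\partial_av_m+\partial_a\mathsf e_m^a)+\theta_m^2\mathsf C_m=-\theta_m^2\ell_m^{-\alpha}\,\mathsf C(p_m,U_m(p_m)).$$
Here $\mathsf e_m$ and $\mathsf C_m$ are the increments of $\mathsf e$ and $\mathsf C$ from $p_m$, divided by $\ell_m^\alpha$. They converge locally uniformly to $(\partial_U\mathsf e)V$ and $(\partial_U\mathsf C)V$. The right side is a bounded constant, because $|\mathsf C(p_m,U_m(p_m))|\le C\rho(p_m)^\alpha$. By the Caccioppoli inequality $v_m$ is bounded in $H^1_{\rm loc}$. Passing to the limit shows that $\mathcal LV$ is constant.
\end{proof}

\subsection{Schauder Estimates}
Now let $U=(g,F,\chi)$, where $g$ is a metric, $F$ collects the inhomogeneous terms, if any, and $\chi$ is a function. Assume that the equation is linear in $(F,\chi)$. We say that it has \emph{property} (L) if, for every blow-up, a function $v$ on $D$ is a polynomial whenever $[v]_r<\infty$ and $\mathcal L(0,0,v)$ is a polynomial. We say that it has \emph{property} (L$_0$) if this holds under the additional assumption that $v|_{\partial D}$ is a polynomial.

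\begin{lemma}\label{lem.Sch}
Assume {\rm(L$_0$)}, and consider solutions $U\in C^r$ with $\|g\|_{C^r}+\|g^{-1}\|_{C^0}\le K$.
\begin{itemize}
\item[(1)] $\|\chi\|_{C^r}\le C(K)\big(\|\chi\|_{C^0}+\|F\|_{C^r}+\|\chi|_M\|_{C^r(M)}\big)$.
\item[(2)] If $g_m$, $F_m$ and $\chi_m|_M$ converge in $C^r$ and $\chi_m$ is uniformly bounded, then a subsequence of $\chi_m$ converges in $C^r(\Xb)$.
\end{itemize}
Under {\rm(L)}, both statements hold with $\chi|_M$ omitted.
\end{lemma}
\begin{proof}
If (1) fails, there are solutions with $\|\chi_m\|_{C^r}=1$ for which the three norms on the right tend to zero. By Lemma \ref{lem.nonzero}, $U_m$ has a blow-up limit $(h,0,v)$ with $v\ne0$. Since $U_0=(g_0,0,0)$ and the equation is linear in $(F,\chi)$, we have $\mathcal L(h,0,v)=\mathcal L(0,0,v)$. Since $\chi_m|_M\to0$ in $C^r(M)$, the function $v|_{\partial D}$ is a polynomial. By Lemma \ref{lem.limit} and (L$_0$), $v$ is a polynomial. Hence $v=0$, a contradiction.

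For (2), we may assume by (1) that $\chi_m$ is bounded in $C^r$ and converges uniformly. If it is not Cauchy in $C^r$, there are two subsequences $U'_m$, $U''_m$ such that $\chi_m'-\chi_m''$ has a blow-up limit $v\neq0$. They have the same $U_0$, and their blow-up limits at the same points and scales differ by $(0,0,v)$. So $\mathcal L(0,0,v)$ and $v|_{\partial D}$ are polynomials, and again $v=0$. Under (L) the boundary values are not used.
\end{proof}

\section{The Adapted and Fefferman-Graham Compactifications}\label{sec.4}

Until Section \ref{sec.log}, $\bar g$ is a H\"older continuous AH metric and $g_+=\rho^{-2}\bar g$ need not be Einstein. Solutions are weak solutions in $H^1_{\rm loc}(X)$.

\subsection{The Spectral Gap}
Put $\Lambda(g_+)=\lambda_1(g_+)-s(n-s)$. By the Rayleigh quotient, $\Lambda$ is continuous under uniform convergence of $\bar g$. For compactly supported $\zeta$ let
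$$I(\zeta)=\int_X\big(|d\zeta|_{g_+}^2-s(n-s)\zeta^2\big)dv_{g_+}.$$
For each $\vartheta>0$ there are a compact set $K\subset X$ and a constant $C$ such that
\begin{equation}\label{eq.Hardy}
I(\zeta)\ge\Big(\frac{\sigma^2}4-\vartheta\Big)\int_X\zeta^2-C\int_K\zeta^2 .
\end{equation}
For smooth $\bar g$ this follows from $-\Delta_+\rho^{n/2}=(n^2/4+O(\rho))\rho^{n/2}$. The general case follows by uniform approximation of $\bar g$.

\begin{lemma}\label{lem.spec}
Let $(\Delta_++s(n-s))v=0$.
\begin{itemize}
\item[(1)] If $\Lambda>0$ and $v=O(\rho^{n-s+\beta})$ for some $\beta>0$, then $v=0$.
\item[(2)] If $v\ge c\rho^{n-s}$ for some $c>0$, then $\Lambda>0$. In particular, taking $s=n$ and $v=1$, we always have $\lambda_1>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Choose $\delta>0$ with $\frac\sigma2-\beta<\delta<\frac\sigma2$, and let $\zeta=\min\{1,(\rho/\epsilon)^\delta\}$. Then $\zeta v\in L^2(g_+)$, and $|d\zeta|^2_{g_+}\le(\delta^2+o(1))\zeta^2$ as $\epsilon\to0$. The equation gives $I(\zeta'v)=\int|d\zeta'|^2v^2$ for compactly supported Lipschitz $\zeta'$. Take $\zeta'$ to be $\zeta$ times exhausting cutoffs whose $g_+$-gradients tend to zero. Then \eqref{eq.Hardy} gives $\int\zeta^2v^2\le C\int_Kv^2$ uniformly for small $\epsilon$. Hence $v\in L^2$. The same identity with the cutoffs alone gives $\Lambda\int v^2\le0$.

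(2) We have $I(\zeta)=\int v^2|d(\zeta/v)|^2\ge0$. Suppose that $\int\zeta_j^2=1$ and $I(\zeta_j)\to0$. By the Poincar\'e inequality, a subsequence of $\zeta_j/v$ converges in $L^2_{\rm loc}$ to a constant. This constant is nonzero by \eqref{eq.Hardy}. Fatou's lemma then gives $v\in L^2$, which is false since $\rho^{n-s}\notin L^2$.
\end{proof}

\subsection{Uniform Estimates}
For $\lambda\in\{n-s,s\}$ put $\tau=n-2\lambda$, so that $\tau=\sigma$ or $\tau=-\sigma$ respectively. By \eqref{eq.Lap},
$$P_\lambda:=\rho^{-\lambda}(\Delta_++s(n-s))\rho^\lambda=\rho^2\bar\Delta+(1-\tau)\rho\langle d\rho,d\,\cdot\,\rangle_{\bar g}+\lambda\rho\bar\Delta\rho+s(n-s)(1-|d\rho|^2_{\bar g}).$$

\begin{lemma}\label{lem.est}
Let $t\ne\tau$, and suppose that $\|\bar g\|_{C^t}+\|\bar g^{-1}\|_{C^0}\le K$ and $\Lambda\ge1/K$. Let $\chi\in C^t(\Xb)$ solve
$$P_\lambda\chi=\rho\dv_{\bar g}F+F_0,$$
where the vector field $F$ and the function $F_0$ are in $C^t(\Xb)$ and $F_0|_M=0$. Then
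$$\|\chi\|_{C^t}\le C(K)\big(\|F\|_{C^t}+\|F_0\|_{C^t}+\|\chi|_M\|_{C^t(M)}\big).$$
If the metrics and the data of a sequence of such solutions converge in $C^t$, then a subsequence of the solutions converges in $C^t$. For $\lambda=s$ the boundary value $\chi|_M$ may be omitted from the data.
\end{lemma}
\begin{proof}
Use $\chi\bar\Delta\rho=\dv(\chi\bar\nabla\rho)-\langle d\rho,d\chi\rangle$ and multiply by $\sqrt{\det\bar g}$. The equation then takes the form \eqref{eq.gen0}, which is a case of \eqref{eq.gen}. If $\theta>0$ then $p\in M$ and $|d\rho|(p)=1$. So in every blow-up $\mathcal L(0,0,v)$ is a positive multiple of
$$\Omega^2\Delta v+(1-\tau)\Omega\langle d\Omega,dv\rangle,$$
taken with respect to a constant metric. By Lemma \ref{lem.Liou}(2), the equation has (L$_0$) if $\tau>0$ and (L) if $\tau<0$.

By Lemma \ref{lem.Sch} it remains to bound $\|\chi\|_{C^0}$ by the data. If this is impossible, there are solutions with $\|\chi_m\|_{C^0}=1$ whose data tend to zero. They are bounded in $C^t$, and in $H^1_{\rm loc}$ by the Caccioppoli inequality. A uniform limit $\chi\ne0$ lies in $C^t$ and solves $P_\lambda\chi=0$ for a limit AH metric with $\Lambda>0$. If $\lambda=n-s$, then $\chi|_M=0$. In both cases $\rho^\lambda\chi=O(\rho^{n-s+\beta})$ for some $\beta>0$, contrary to Lemma \ref{lem.spec}(1).
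\end{proof}

\subsection{Global Regularity of $\rho_s$ and $\bar g_s$}
Write $P=P_{n-s}$, $\rho_s=\rho e^u$ and $\chi=(e^{(n-s)u}-1)/(n-s)$, with $\chi=u$ when $s=n$. Then \eqref{eq.w} becomes
\begin{equation}\label{eq.chi}
P\chi+B=0,\qquad\chi|_M=f,\qquad\text{where } B=\rho\bar\Delta\rho+s(1-|d\rho|^2_{\bar g}).
\end{equation}
The boundary value $f$ is determined by $\hat g=e^{2u}\bar g|_{TM}$. Note that $B$ has the form allowed in Lemma \ref{lem.est}.

Suppose first that $\bar g$ and $f$ are smooth and $\Lambda>0$. For a function $\chi_j$ on $M$,
$$P(\rho^j\chi_j)=j(j-\sigma)\rho^j\chi_j+O(\rho^{j+1}).$$
So \eqref{eq.chi} determines Taylor coefficients $\chi_0=f$ and $\chi_j$ for $j<\sigma$. If $\sigma\in\N$, we define the obstruction $Q$ on $M$ by
$$P\Big(\sum_{j<\sigma}\rho^j\chi_j\Big)+B=\rho^\sigma Q+O(\rho^{\sigma+1}).$$
By induction, $\chi_j$ is a smooth function of the derivatives of $(\bar g,f)$ of order at most $j$. The same holds for $Q$ with $j=\sigma$. This defines $Q$ also for data in $C^r$ with $r>\sigma$.

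By \cite{MM}, if $h$ is smooth and vanishes to infinite order on $M$, then $(\Delta_++s(n-s))v=h$ has a solution in $\rho^sC^\infty(\Xb)$. Together with Borel's lemma this gives a solution of \eqref{eq.chi} of the form
\begin{equation}\label{eq.exp}
\chi=\chi^\circ+\rho^\sigma G^\circ\quad(\sigma\notin\N),\qquad\chi=\chi^\circ+\rho^\sigma(\log\rho)G^\circ\quad(\sigma\in\N),
\end{equation}
with $\chi^\circ$ and $G^\circ$ smooth; see \cite[Section 3]{GZ}. In the second case $G^\circ|_M=-Q/\sigma$, and $\chi$ is smooth if $Q\equiv0$. The same holds with $B$ replaced by any smooth function vanishing on $M$.

\begin{lemma}\label{lem.reg}
Let $\bar g$ and $f$ be in $C^r$ and let $\Lambda>0$. Then \eqref{eq.chi} has a unique solution $\chi$ which is H\"older continuous on $\Xb$. If $1+(n-s)f>0$, then $1+(n-s)\chi>0$ on $\Xb$. Moreover:
\begin{itemize}
\item[(1)] $\chi\in C^t(\Xb)$ whenever $t\le r$ and $t<\sigma$.
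\item[(2)] If $\sigma\in\N$, $\sigma<r$ and $Q\equiv0$, then $\chi\in C^r(\Xb)$.
\item[(3)] If $k<\sigma<r=k+\alpha$, then $\chi=\tilde\chi+\rho^\sigma G$ with
$$\|\tilde\chi\|_{C^r}+\|G\|_{C^{r-\sigma}}+\|G\|_{\Lambda^r_0}\le C.$$
Here $C$ depends only on bounds for $\|\bar g\|_{C^r}$, $\|\bar g^{-1}\|_{C^0}$, $\|f\|_{C^r}$ and $1/\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{lem.spec}(1). Choose smooth $(\bar g_m,f_m)$ converging to $(\bar g,f)$ in $C^k$, with $C^r$ norms controlled by those of $(\bar g,f)$. After a conformal correction near $M$ we may take $\bar g_m$ to be AH.

(1) The solutions \eqref{eq.exp} for $(\bar g_m,f_m)$ lie in $C^t$, and they are bounded there by Lemma \ref{lem.est}. A limit of them solves \eqref{eq.chi}. This proves existence and (1).

For positivity, let $s\ne n$. The function $v=\rho^{n-s}(1+(n-s)\chi)$ solves $(\Delta_++s(n-s))v=0$ and is positive near $M$. Its negative part $v_-$ has compact support and $I(v_-)=0$, so $v_-=0$. The Harnack inequality gives $v>0$.

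(2) The obstructions $Q_m$ are bounded in $C^{r-\sigma}(M)$ and tend to zero uniformly. So $E_\sigma Q_m$ is bounded in $C^r$, vanishes on $M$, and tends to zero uniformly. The problem $P_m\chi+B_m=E_\sigma Q_m$, $\chi|_M=f_m$, has zero obstruction, so its solution is smooth. By Lemma \ref{lem.est} with $t=r$, these solutions are bounded in $C^r$. Their limit solves \eqref{eq.chi}.

(3) By the approximation above, it suffices to prove the estimate for smooth data. Put $\tilde\chi=\sum_{j\le k}E_j\chi_j$. By \eqref{eq.ext}, $\tilde\chi$ and $\rho\,d\tilde\chi$ are bounded in $C^r$. Hence
$$R:=P\tilde\chi+B=\rho\dv_{\bar g}F+F_0,$$
with $F$ and $F_0$ smooth and bounded in $C^r$. By construction $R=O(\rho^{k+1})$.

We may arrange that $F=O(\rho^{k+1})$. To see this, fix a smooth volume form $dv_0$ and put $\mu=dv_{\bar g}/dv_0$. Applying the operators $E_j$ to the Taylor coefficients of $\mu F$ gives a vector field $Y=\mu F+O(\rho^{k+1})$, with $Y$ and $\rho\,\partial Y$ bounded in $C^r$. We replace $F$ by $F-Y/\mu$ and add $\mu^{-1}\rho\dv_0Y$ to $F_0$. Then also $F_0=O(\rho^{k+1})$, and by \eqref{eq.incl} both $F$ and $F_0$ are bounded in $\Lambda_r^r$.

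By \eqref{eq.exp}, $G=\rho^{-\sigma}(\chi-\tilde\chi)$ lies in $C^\infty+\rho^{k+1-\sigma}C^\infty\subset C^{r-\sigma}$. It satisfies
$$P_sG=-\rho^{-\sigma}R=-\rho\dv_{\bar g}(\rho^{-\sigma}F)-\rho^{-\sigma}\big(\sigma\,d\rho(F)+F_0\big).$$
The data on the right are bounded in $\Lambda^r_{r-\sigma}\subset C^{r-\sigma}$ and vanish on $M$. Lemma \ref{lem.est} with $\lambda=s$ bounds $G$ in $C^{r-\sigma}$. Interior Schauder estimates on the balls $p+\rho(p)\mathbb B$ then bound $G$ in $\Lambda_0^r$.
\end{proof}

Lemmas \ref{lem.spec} and \ref{lem.reg} prove the assertion on existence and uniqueness of $\bar g_s$ made in the Introduction.

\subsection{Vanishing of the Logarithmic Term}\label{sec.log}

\begin{lemma}\label{lem.Q}
Let $g_+$ be Poincar\'e-Einstein, let $\bar g$ and $f$ be in $C^r$ with $1+(n-s)f>0$, and let $\sigma\in\mathcal N_n$ with $\sigma<r$. Then $Q\equiv0$.
\end{lemma}
\begin{proof}
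Fix a point of $M$ and take it as the origin $z=0$. Replace $\bar g^{-1}$ and $f$ by their Taylor polynomials of degree $\sigma$ at $0$. This does not change $Q(0)$, and the new metric is smooth and AH. By \eqref{eq.Ric} it satisfies
\begin{equation}\label{eq.approx}
\rho^2(\Ric_{g_+}+ng_+)=O(|z|^{\sigma+1}).
\end{equation}
It suffices to find a smooth defining function $e^w$ near $0$ which induces $\hat g$ and satisfies \eqref{eq.w} up to $O(|z|^{\sigma+1})$. Indeed, the corresponding $\chi$ is then smooth and $P\chi+B=O(|z|^{\sigma+1})$. Comparing its Taylor coefficients with the recursion for the $\chi_j$ gives $Q(0)=0$.

Write $g_+=x^{-2}(dx^2+h)$, where $h=h(x,y)$ and $x$ is the geodesic defining function of $\hat g$. Let a prime denote $\partial_x$. The tangential part of \eqref{eq.approx} reads (see \cite[Section 2]{Gr})
$$xh''+(1-n)h'-(\tr_hh')h-xh'h^{-1}h'+\tfrac x2(\tr_hh')h'-2x\Ric(h)=O(|z|^\sigma).$$
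Consider the part of the Taylor series of $h$ which is odd in $x$. Suppose that its lowest nonzero homogeneous term $o$ has degree $d\le\sigma$. Let $x^jo_j(y)$ be the term of $o$ with the lowest power of $x$, so that $j$ is odd. The coefficient of $x^{j-1}$ in the part of the equation which is even in $x$ and homogeneous of degree $d-1$ gives
$$(j-n)o_j-(\tr_{h_0}o_j)h_0=0,\qquad h_0=h(0,0).$$
Since $j\ne2n$, this forces $\tr_{h_0}o_j=0$ and $j=n$. Thus $n$ is odd and $n\le d\le\sigma$. As $\sigma\in\mathcal N_n$, we get $d=\sigma=n$. So in all cases the odd part of $h$ is $x^\sigma o_\sigma+O(|z|^{\sigma+1})$, with $o_\sigma$ constant and trace-free.

For $w=\log x+u$, the left side of \eqref{eq.w} is
$$x^2u''+(1-\sigma)xu'+\tfrac x2(\tr_hh')(1+xu')+x^2\Delta_hu+(n-s)x^2\big(u'^2+|d_yu|_h^2\big).$$
Replacing $h$ by its even part changes this expression only by $O(|z|^{\sigma+1})$. For even $h$ there is a formal solution $u=\sum_{j\ge1}x^{2j}u_{2j}(y)$, because $2j(2j-\sigma)\ne0$. Truncating it gives the required $w$.
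\end{proof}

\section{General Compactifications}\label{sec.5}

\subsection{Boundary Regularity}
The first lemma uses the prolongation of \eqref{eq.AE} from \cite{BEG}. For a related regularity result on the defining function, see \cite{He}.

\begin{lemma}\label{lem.tractor}
If a Poincar\'e-Einstein metric has a compactification $g\in C^r(\Xb)$, then $\bar g\in C^r(\Xb)$.
\end{lemma}
\begin{proof}
We may assume $r>2$. Write $g_+=f^{-2}g$, so that $f/\rho$ is positive and in $C^2(\Xb)$. By \eqref{eq.AE}, $\omega$ is continuous on $\Xb$. Differentiating $2f\omega=1-|df|^2$ and using \eqref{eq.AE} gives $d\omega=A(\nabla f,\cdot)$. Thus all first derivatives of $(f,df,\omega)$ are linear in $(f,df,\omega)$, with coefficients in $C^{r-2}(\Xb)$. By iteration, $f$ and $\omega$ lie in $C^{r-1}(\Xb)$.

Let $J=\tr_gA$ and $K>\max J$. Solve $\Delta\phi+(J-K)\phi=0$ with $\phi|_M=1$. Then $\phi$ is positive and in $C^r(\Xb)$. The trace of \eqref{eq.AE} gives
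$$\dv\big(\phi^2\nabla(f/\phi)\big)=-\phi\big((n+1)\omega+Kf\big)\in C^{r-1}(\Xb),\qquad (f/\phi)|_M=0.$$
This equation is uniformly elliptic and in divergence form, with $C^r$ coefficients. So $f/\phi\in C^{r+1}(\Xb)$, and hence $f/\rho\in C^r(\Xb)$.
\end{proof}

\subsection{H\"older Limits of Einstein Metrics}
Let $\mathcal R_H$ be the linearization of the trace-free Ricci tensor at a smooth metric $H$. If $H=\Omega^{-2}g_0$, with $g_0$ constant and $\Omega$ affine, then
\begin{equation}\label{eq.lin}
\mathcal R_H(2vH)=-(n-1)\Omega^{-1}\tf\partial^2(\Omega v).
\end{equation}

\begin{lemma}\label{lem.harm}
Let $g_m$ be $C^2$ metrics on open sets exhausting a domain in $\R^{n+1}$, with $\Ric_{g_m}=-n\kappa_mg_m$ and $\kappa_m\ge0$. Suppose that they are locally bounded in $C^\alpha$ and converge locally uniformly to $H=f^{-2}g_0$, where $f>0$ and $g_0$ is constant.
\begin{itemize}
\item[(1)] We have $f=a+\langle b,z\rangle+c|z|^2$ with $|b|^2\ge4ac$, the norms being those of $g_0$.
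\item[(2)] Let $H_m$ be smooth Einstein metrics converging smoothly to $H$, and let $\epsilon_m\to0^+$. If $(g_m-H_m)/\epsilon_m$ is locally bounded in $C^\alpha$ and converges locally uniformly to $h$, then $\mathcal R_Hh=0$ in the sense of distributions.
\end{itemize}
\end{lemma}
\begin{proof}
Both assertions are local. On a small fixed ball solve $\Delta_{g_m}y_m=0$ with boundary values $y_m=z$. By the Schauder estimates for equations in divergence form, the maps $y_m$ are bounded in $C^{1,\alpha}$ and are $C^1$-close to the identity. The metrics $\gamma_m=(y_m)_*g_m$ are bounded in $C^\alpha$. By \cite{DK} they are smooth, and they satisfy
\begin{equation}\label{eq.harm}
\gamma^{cd}\partial_c\partial_d\gamma_{ab}=q_{ab}(\gamma,\partial\gamma)+2n\kappa_m\gamma_{ab},
\end{equation}
with $q$ quadratic in $\partial\gamma$.

We claim that $|\partial\gamma_m|+\kappa_m^{1/2}$ is locally bounded. Otherwise point-picking, as in \cite{An}, gives points $z_m$ where this quantity has a value $R_m\to\infty$, and such that $|\partial\gamma_m|\le2R_m$ on the ball of radius $1/R_m$ about $z_m$. The metrics $\gamma_m(z_m+\cdot/R_m)$ converge to a constant, by the $C^\alpha$ bound. By \eqref{eq.harm} the convergence is in $C^2$ near the origin. It follows that $|\partial\gamma_m(z_m)|/R_m\to0$ and $\kappa_m/R_m^2\to0$, a contradiction.

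Hence $\gamma_m$ converges smoothly to an Einstein metric $\gamma$ with $\Ric_\gamma=-n\kappa\gamma$ and $\kappa\ge0$. Also $y_m\to y$ in $C^1$, and $H=y^*\gamma$. A conformal $C^1$ diffeomorphism between smooth Riemannian manifolds of dimension at least three is smooth \cite{LF,LS}. So $f$ is smooth and $H$ is Einstein. Therefore $\tf\partial^2f=0$, which makes $f$ a quadratic of the stated form, and $|b|^2-4ac=\kappa$. This proves (1).

For (2), after smoothly convergent changes of coordinates we may assume that $z$ is harmonic for $H_m$. The Schauder estimate then shows that $(y_m-z)/\epsilon_m$ is bounded in $C^{1,\alpha}$. Let $\xi$ be its $C^1$ limit. It follows that $k_m=(\gamma_m-H_m)/\epsilon_m$ is locally bounded.

Subtracting the equations \eqref{eq.harm} for $\gamma_m$ and $H_m$ gives $L_mk_m=c_mH_m$. Here $c_m$ is a constant, and $L_m$ is a linear elliptic operator with coefficients locally bounded in $C^\infty$. Integration against a test function shows that $c_m$ is bounded. So $k_m$ converges smoothly to some $k_\infty$. Since $\gamma_m$ and $H_m$ are both Einstein, $\mathcal R_Hk_\infty=0$. Finally, $g_m=y_m^*\gamma_m$ gives $h=k_\infty+\operatorname{Lie}_\xi H$. The operator $\mathcal R_H$ annihilates $\operatorname{Lie}_\xi H$, because $H$ is Einstein.
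\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.6}

\subsection{Proof of Theorem \ref{thm.main}-(a)}
Take a sequence from the family. We may assume that $\bar g_m$ and the boundary values $f_m$ converge in $C^r$, and that $1+(n-s)\lim f_m>0$. We claim that a subsequence of the solutions $\chi_m$ of \eqref{eq.chi} converges in $C^t$.

\subsubsection{Case 1: $t\ne\sigma$}
Each $\chi_m$ lies in $C^t$. In (a.1) this is Lemma \ref{lem.reg}(1). In (a.2) with $t>\sigma$ it follows from Lemmas \ref{lem.Q} and \ref{lem.reg}(2). In (a.4) it is the hypothesis. The claim now follows from Lemma \ref{lem.est}.

\subsubsection{Case 2: $t=\sigma<r$}
Decrease $r$ so that Lemma \ref{lem.reg}(3) applies, and write $\chi_m=\tilde\chi_m+\rho^\sigma G_m$. Along a subsequence, $\tilde\chi_m$ converges in $C^\sigma$ and $G_m$ converges uniformly. Since $G_m$ is bounded in $\Lambda^r_0$, it converges in $\Lambda_0^\sigma$ by interpolation. So $\rho^\sigma G_m$ converges in $\Lambda^\sigma_\sigma\subset C^\sigma$. This proves the claim.

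\smallskip
In both cases the limit $\chi$ solves \eqref{eq.chi} for the limit data, and $\Lambda>0$ for the limit metric. So $1+(n-s)\chi>0$ by Lemma \ref{lem.reg}. The adapted metrics are $(1+(n-s)\chi_m)^{2/(n-s)}\bar g_m$, or $e^{2\chi_m}\bar g_m$ when $s=n$. They therefore converge in $C^t$ to a Riemannian metric. \qed

\subsection{Proof of Theorem \ref{thm.main}-(b)}
Take a sequence with $\tilde g_m\to\tilde g$ in $C^r$, and write $\bar g_m=e^{2u_m}\tilde g_m$. By Lemma \ref{lem.tractor}, $u_m\in C^r(\Xb)$. On $M$ we have $e^{u_m}=|d\rho|_{\tilde g_m}$, so $u_m|_M$ is bounded. We must show that a subsequence of $u_m$ converges in $C^r$.

\subsubsection{Case 1: $r=\alpha<1$}
We first show that $u_m$ is bounded in $C^\alpha$. Measure distances with a fixed smooth metric on $\Xb$. Let $\delta_m$ be the largest $\delta\in\{1,\frac12,\frac14,\dots\}$ such that
$$|u_m(p)-u_m(q)|\le\big(\operatorname{dist}(p,q)/\delta\big)^\alpha\quad\text{whenever }\operatorname{dist}(p,q)\le\delta.$$
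It suffices to bound $\delta_m$ from below, so suppose that $\delta_m\to0$. By maximality there are points $p_m,q_m$ at distance $\ell_m\le2\delta_m$ with
$$|u_m(p_m)-u_m(q_m)|\ge\epsilon_m:=(\ell_m/2\delta_m)^\alpha.$$
Put $v_m=(u_m\circ\Phi_m-u_m(p_m))/\epsilon_m$. Then
$$|v_m(z)-v_m(z')|\le C|z-z'|^\alpha\quad\text{for }|z-z'|\le c\,\delta_m/\ell_m .$$
So $v_m$ converges uniformly on bounded sets to a nonconstant continuous function $v$ on $D$. The metric
$$g_m=\Omega_m^{-2}e^{2\epsilon_mv_m}\,(\tilde g_m)_{ab}\circ\Phi_m\,dz^adz^b$$
is a constant multiple of the pullback of the $m$-th Einstein metric. Hence Lemma \ref{lem.harm} applies in the interior of $D$, with $g_0=\tilde g(p)$.

Suppose that $\epsilon_m\to\epsilon>0$. By Lemma \ref{lem.harm}(1), $\Omega e^{-\epsilon v}=a+\langle b,z\rangle+c|z|^2$ with $|b|^2\ge4ac$. If $\theta=0$, this function is positive on $\R^{n+1}$, which forces $b=0$ and $c=0$. If $\theta>0$, it vanishes on the hyperplane $\partial D$, so it is a multiple of $\Omega$. In both cases $v$ is constant, a contradiction.

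Suppose that $\epsilon_m\to0$. Then $\delta_m/\ell_m\to\infty$, so $[v]_\alpha<\infty$. If $p\in M$, let $H_m=\Omega_m^{-2}\tilde g_m(p_m)$, which has constant curvature because $\Omega_m$ is affine. If $p\in X$, let $H_m=\tilde g_m(p_m)$, and note that $\Omega_m=1+O(\ell_m)$. Since $\ell_m^\alpha/\epsilon_m\to0$, the quotient $(g_m-H_m)/\epsilon_m$ is locally bounded in $C^\alpha$ and converges to $2vH$, where $H=\Omega^{-2}g_0$. By Lemma \ref{lem.harm}(2) and \eqref{eq.lin}, $\tf\partial^2(\Omega v)=0$. By Lemma \ref{lem.Liou}(1), $v$ is a polynomial, hence constant. This is again a contradiction.

Thus $u_m$ is bounded in $C^\alpha$, and we may assume that it converges uniformly. Suppose that it is not Cauchy in $C^\alpha$. By Lemma \ref{lem.nonzero} there are two subsequences such that $u_m'-u_m''$ has a blow-up limit $v\ne0$. The blow-up limits $h'$ and $h''$ of $\bar g_m'$ and $\bar g_m''$, at the same points and scales, satisfy $h'-h''=2vg_0$. Here $g_0$ now denotes the common limit of $\bar g'_m(p_m)$ and $\bar g''_m(p_m)$.

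Apply Lemma \ref{lem.harm}(2) to $\Omega_m^{-2}\bar g_m'\circ\Phi_m$ with $\epsilon_m=\ell_m^\alpha$, forming $H_m$ from $\bar g'_m(p_m)$ as above. Do the same for $\bar g''_m$. Then both $\Omega^{-2}h'$ and $\Omega^{-2}h''$ lie in the kernel of $\mathcal R_H$, where $H=\Omega^{-2}g_0$. Hence $\tf\partial^2(\Omega v)=0$, and $v=0$ by Lemma \ref{lem.Liou}(1). This contradiction shows that $u_m$ converges in $C^\alpha$.

\subsubsection{Case 2: $r>1$}
By Case 1 we may assume that $\psi_m=e^{-u_m}$ converges uniformly to a positive function. The Einstein metrics are $(\rho\psi_m)^{-2}\tilde g_m$. By \eqref{eq.AE}, the pairs $(g,\psi)=(\tilde g_m,\psi_m)$ solve
$$\rho\,\tf\big(\nabla^2(\rho\psi)+\rho\psi A\big)=0 .$$
This equation has the form \eqref{eq.gen} and is linear in $\psi$. For $1<r<2$ it holds in the sense of distributions, since its left side is conformally covariant and is continuous under $C^1$ convergence of $(g,\psi)$.

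The limit operator acts on the $\psi$-component by $v\mapsto\Omega\tf\partial^2(\Omega v)$. So property (L) holds by Lemma \ref{lem.Liou}(1). By Lemma \ref{lem.Sch}(2), a subsequence of $\psi_m$ converges in $C^r$.

\subsubsection{The spectral gap}
Finally, let $\tilde g^{(i)}=\bar g_s^{(i)}$. Choose a sequence along which $\lambda_1$ tends to its infimum and both $\bar g_m$ and $\tilde g_m$ converge in $C^r$. Then $\rho_{s}^{n-s}$ converges locally uniformly along this sequence. The limit $v$ satisfies $v\ge c\rho^{n-s}$ and solves $(\Delta_++s(n-s))v=0$ for the limit metric. Lemma \ref{lem.spec}(2) and the continuity of $\lambda_1$ give \eqref{eq.gap}. \qed

\section{Proof of Theorem \ref{thm.sharp}}\label{sec.7}

We use the AdS-Schwarzschild metric \cite{HP} on $\R^2\times\mathbb S^{n-1}$,
$$g_+=V^{-1}dR^2+V\,d\vartheta^2+R^2g_{\mathbb S^{n-1}},\qquad V=R^2+1-2R^{2-n},$$
where $R\ge1$ and $\vartheta$ has period $2\pi/(n-1)$. Take $\rho=1/R$. Then $\bar g$ is smooth, and $\bar g|_{TM}=d\vartheta^2+g_{\mathbb S^{n-1}}$ has positive scalar curvature. By \cite{Le1}, $\lambda_1=n^2/4$.

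The coefficient $G^\circ|_M$ in \eqref{eq.exp} is an affine function of $f$. If it does not vanish identically, then $\bar g_s\notin C^t$ for $t>\sigma$. To prove (1), it is therefore enough to show that its linear part is nonzero. We can then choose $f$ so small in $C^2$ that $\hat g$ has positive scalar curvature.

\subsection{Integer $\sigma$}
Let $Y$ be a spherical harmonic with $-\Delta_{\mathbb S^{n-1}}Y=\nu Y$. A direct computation gives
$$(\Delta_++s(n-s))(\rho^aY)=\Big[(a-n+s)(a-s)+\big(a(a-n+2)-\nu\big)\rho^2-2a^2\rho^n\Big]\rho^aY .$$
Put $a_j=n-s+j$. The formal solution $\sum c_j\rho^jY$ of $P\chi=0$ with $c_0=1$ is given for $0<j<\sigma$ by
$$j(\sigma-j)c_j=\beta_j,\qquad\beta_j:=\big(a_{j-2}(a_{j-2}-n+2)-\nu\big)c_{j-2}-2a_{j-n}^2c_{j-n},$$
where $c_j=0$ for $j<0$. The linear part of $Q$ sends $Y$ to $\beta_\sigma Y$. Each $\beta_j$ is a polynomial in $\nu$ of degree at most $j/2$.

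For even $j\le\sigma$, induction shows that the coefficient of $(-\nu)^{j/2}$ in $\beta_j$ is positive. This settles the case of even $\sigma$.

Now let $n$ be odd, and let $\sigma\ge n+2$ be odd. We have $c_j=0$ for odd $j<n$, and $\beta_n=-2(n-s)^2<0$. For odd $j$ with $n\le j\le\sigma$, induction shows that $\beta_j$ has degree $(j-n)/2$ and that the coefficient of $(-\nu)^{(j-n)/2}$ is negative. Indeed, the first term of $\beta_j$ contributes a negative amount to this coefficient when $j>n$, and the second contributes a nonpositive amount.

In both cases $\beta_\sigma\ne0$ for large $\nu$, which proves (1) for integer $\sigma$. For example, if $n$ is odd, $s=n+1$ and $\nu=0$, then
$$c_2=\frac{n-1}{2n},\qquad c_n=-\frac1n,\qquad\beta_{n+2}=-\frac{2(n-1)}n .$$
So $\bar g_{n+1}\notin C^{n+2}(\Xb)$ already for the product representative.

\subsection{Non-integer $\sigma$}
Here the linear part of $f\mapsto G^\circ|_M$ is the scattering operator $S(s)$. By \cite{JS,GZ} it is a pseudodifferential operator with principal symbol $c|\xi|^\sigma$, where $c=2^{-\sigma}\Gamma(-\sigma/2)/\Gamma(\sigma/2)\ne0$. This completes the proof of (1).

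By symmetry, $e_l=\cos(l(n-1)\vartheta)$ is an eigenfunction of $S(s)$. Its eigenvalue is $(c+o(1))(l(n-1))^\sigma$ as $l\to\infty$. Put
$$f_i=i^{-1/2}\sum_{j=1}^i2^{-j\sigma}e_{2^j}.$$
The lacunary sums are bounded in $C^\sigma$, so $f_i\to0$ in $C^\sigma(M)$. For large $i$ the $f_i$ thus define smooth representatives $\hat g^{(i)}$ converging in $C^\sigma(M)$. On the other hand, $|S(s)f_i|\ge c'i^{1/2}$ at $\vartheta=0$ for large $i$.

By \eqref{eq.exp}, $\sup_M|G^\circ|\le C\|\chi\|_{C^\sigma}$. Hence $\|\chi_i\|_{C^\sigma}\to\infty$, and no subsequence of $\bar g_s^{(i)}$ converges in $C^\sigma$ to a Riemannian metric. This proves (2). \qed

\section{Appendix}

Let $\Omega$ and $D$ be as in Section \ref{sec.3}, and equip $D$ with a constant metric.

\begin{lemma}\label{lem.Liou}
Let $v$ be a function on $D$ with $[v]_r<\infty$. Then $v$ is a polynomial in each of the following cases.
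\begin{itemize}
\item[(1)] $\Omega\tf\partial^2(\Omega v)$ is a polynomial.
\item[(2)] $\Omega^2\Delta v+(1-\tau)\Omega\langle d\Omega,dv\rangle$ is a polynomial, where $\tau\notin\{0,r\}$, and $v|_{\partial D}$ is a polynomial if $\tau>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose Euclidean coordinates. For any distribution $q$, write $\partial_a\partial_bq=S_{ab}+\phi\,\delta_{ab}$ with $S$ trace-free. For $a\ne c$ we have $\partial_c\phi=\partial_aS_{ca}-\partial_cS_{aa}$, without summation. So the third derivatives of $q$ are linear combinations of first derivatives of $S$. This proves (1) when $D=\R^{n+1}$. In that case (2) is the classical Liouville theorem, since $v$ has polynomial growth.

Now let $D=\{(x,y):x\ge0\}$, so that $\Omega$ is a multiple of $x$. We use the following fact.

\smallskip
$(*)$ \emph{If $h$ is a finite sum of terms $cx^a(\log x)^j$ with $a\ne r$, and $[h]_r<\infty$ on $(0,\infty)$, then $h$ is a polynomial.}
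\smallskip

Indeed, $h^{(k)}(2x)-h^{(k)}(x)$ is a sum of the same kind with exponents different from $\alpha$. It is $O(x^\alpha)$ both at $0$ and at $\infty$, so it vanishes. Since $h^{(k)}$ is continuous at $0$, it is constant.

If $v=\sum_Iv_I(x)y^I$ is a polynomial in $y$, then each $v_I$ is a linear combination of functions $v(\cdot,y_j)$. Hence $[v_I]_r<\infty$.

(1) The third derivatives of $xv$ are polynomials in $x$, $x^{-1}$ and $y$. So $v$ is a polynomial in $y$, and its coefficients satisfy the hypothesis of $(*)$ with integer exponents.

(2) Take the Fourier transform in $y$. On $\{\xi\ne0\}$,
$$x^2\partial_x^2\hat v+(1-\tau)x\partial_x\hat v-x^2|\xi|^2\hat v=0 .$$
Therefore $\hat v=c_1(\xi)\mathcal I+c_2(\xi)\mathcal K$ there, where $c_1,c_2$ are distributions and
$$\mathcal I=x^{\tau/2}I_{|\tau|/2}(x|\xi|),\qquad\mathcal K=x^{\tau/2}K_{|\tau|/2}(x|\xi|)$$
are given by the modified Bessel functions. The Wronskian formula gives $c_1=x^{1-\tau}(\mathcal K\,\partial_x\hat v-\hat v\,\partial_x\mathcal K)$ for every $x>0$. As $x\to\infty$, $\mathcal K$ decays exponentially. Meanwhile $v$ and, by interior estimates, $\partial_xv$ grow at most polynomially. So $c_1=0$.

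Next let $x\to0$ in $c_2=\hat v/\mathcal K$. If $\tau<0$, then $1/\mathcal K\to0$ smoothly on $\{\xi\neq0\}$. If $\tau>0$, then $1/\mathcal K$ has a smooth limit there, and $\hat v(0,\cdot)$ vanishes there. In both cases $c_2=0$. Thus $\hat v$ is supported at $\xi=0$, and $v=\sum_{|I|\le k}v_I(x)y^I$.

We finish by descending induction on $|I|$. If the coefficients with larger $|I|$ are polynomials, the equation shows that $x\partial_x(x\partial_x-\tau)v_I$ is a polynomial. So $v_I$ is a finite sum of terms $cx^a(\log x)^j$, where $a$ is a nonnegative integer or $a=\tau$. Since $\tau\ne r$, $(*)$ shows that $v_I$ is a polynomial.
\end{proof}

\end{document}
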